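\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\begin{document}

\title{\bf\Large Uniqueness and Minimal Energy of Holographic Superconductors with Full Back Reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The preferred phase of a holographic superconductor is usually found by comparing a few numerical solutions, and general proofs have been confined to the probe limit. We consider any number of charged scalars coupled to Einstein-Maxwell theory in $AdS_{d+1}$, $d\geq3$, with full back reaction. We derive an exact identity for the energy of an arbitrary plane symmetric configuration, static or not, relative to a nodeless black brane. It gives a sharp Penrose inequality which is saturated by the holographic superconductor. As a result, a nodeless solution is uniquely fixed by its entropy and charge, a nodeless coexisting phase always dominates the microcanonical ensemble, and no first order transition connects nodeless phases in that ensemble. At fixed temperature we prove minimality of the free energy under explicit additional conditions.
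\end{abstract}

\tableofcontents

\section{Introduction}

A charged black brane in anti-de Sitter space can become unstable at low temperature and give way to a brane with charged scalar hair. This is the holographic description of a superconductor~\cite{Gubser,HHH1,HHH2}. Competing orders are modelled by coupling several fields to the same gauge field~\cite{Basu,twoband,sp,sd}, and the resulting phase diagrams are collected in the review by Cai, Li, Li and Yang~\cite{review}. In the minimally coupled scalar models a pattern recurs. The condensate without nodes is preferred to the normal phase, and a solution with two condensates is preferred to both pure phases whenever it is found. These observations rest on a numerical comparison of a few branches at selected masses and charges. They do not tell us what happens at other parameters, or whether a branch that was missed has lower energy.

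More is known in the probe limit, where the metric is frozen. It was shown in ref.~\cite{color} that a condensed solution has lower free energy than the normal one. Recently Yu~\cite{Yu} found an exact energy identity for a single probe scalar in $AdS_5$. It shows that a nodeless condensate is unique and is the lowest state at its charge, even among inhomogeneous states. This is the closest earlier result to ours.

With back reaction, the corresponding statement is a Penrose inequality. Engelhardt and Horowitz~\cite{EH} argued from holography that the area of an apparent horizon is bounded by that of the largest static black hole with the same energy and charge (see also ref.~\cite{IO}). The bound by the Schwarzschild-AdS area has been proved for symmetric data under the dominant energy condition~\cite{Folkestad} and for potentials bounded below by a fake superpotential~\cite{EN}. Ref.~\cite{XY} treats static solutions under the null energy condition and stresses that the naive charged inequality fails in general. See ref.~\cite{maxent} for further recent work on the entropy bound. We know of no proof in which the comparison solution carries a charged condensate, and of no uniqueness theorem for such solutions.

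In this paper we prove both. Let a static black brane have energy, entropy and charge densities $\bar M,\bar s,\bar\rho$, temperature $T>0$ and chemical potential $\mu$, and let it be nodeless in the sense of section~\ref{sec:static}. We show that every plane symmetric configuration with an apparent horizon obeys
\begin{equation}\label{main}
M-\bar M\;\geq\;\mu\,(\rho-\bar\rho)+T\bar s\,\ln\frac{s}{\bar s}\;,
\end{equation}
with equality only for the given brane. This holds for any number of scalars, any charges and any distinct masses above the Breitenlohner-Freedman bound, however strong the back reaction is. It settles the question of the preferred plane symmetric phase in the microcanonical ensemble wherever a nodeless solution exists. The comparisons in ref.~\cite{review} are made at fixed $T$ and $\mu$, and there our result with back reaction needs one more hypothesis.

Three of our tools are standard. We use the lapse as a multiplier for the constraints~\cite{SW}, the convexity of the scalar energy in $|\psi|^2$~\cite{BBL,Yu}, and the radially conserved charge of planar solutions~\cite{GN}. The new observation is that, if two geometries are compared at equal proper distance, the difference of their Hamiltonian constraints contains just one quadratic term of indefinite sign. The conserved charge implies exactly the kind of bound needed to control it.

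The paper is arranged as follows. Section~\ref{sec:pre} sets up the model and bounds the gauge potential. Section~\ref{sec:id} derives the energy identity. Section~\ref{sec:comp} applies it to competing orders, and section~\ref{sec:T} to ensembles at fixed temperature. Section~\ref{sec:end} lists what remains open.

\section{Preliminary}\label{sec:pre}

\subsection{The holographic model}

In units where $16\pi G$ and the AdS radius are one, the action is
\begin{equation}\label{action}
S=\int d^{d+1}x\sqrt{-g}\Big[\mathcal R+d(d-1)-\frac14F_{\mu\nu}F^{\mu\nu}-\sum_{k=1}^N|D\psi_k|^2-P(n)\Big],
\end{equation}
where $d\geq3$, $D\psi_k=\nabla\psi_k-iq_kA\psi_k$, $n_k=|\psi_k|^2$ and
\begin{equation}
P(n)=\sum_km_k^2n_k+\mathcal V(n_1,\dots,n_N),\qquad m_k^2>-\frac{d^2}{4}.
\end{equation}
The interaction $\mathcal V$ is a smooth convex function of the $n_k$ which vanishes at $n=0$ together with its first derivatives. We write $P_k=\partial P/\partial n_k$. For $\mathcal V=0$, the case $N=1$ is the Abelian-Higgs model and $N=2$ is the two-band model of ref.~\cite{twoband}.

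We use the standard quantization, with dimensions $\Delta_k=d/2+\sqrt{d^2/4+m_k^2}$. The masses are taken to be pairwise different. This is not needed for the inequality~\eqref{main}, and serves only to tell the individual condensates apart.

\subsection{Static solutions}\label{sec:static}

A static black brane has real $\psi_k(r)$, $A=\phi(r)dt$ and
\begin{equation}
ds^2=-fe^{-\chi}dt^2+\frac{dr^2}{f}+r^2d\vec x^{\,2}.
\end{equation}
The function $f$ has a simple zero at $r_h>0$ and is positive beyond it. All functions are smooth at $r_h$, and $\phi(r_h)=0$. The temperature is $T=e^{-\chi/2}\partial_rf/4\pi$ evaluated at $r_h$, and the entropy density is $s=4\pi r_h^{d-1}$. Near the boundary $\chi\to0$ and
\begin{equation}\label{falloff}
f=r^2-\frac{M}{(d-1)r^{d-2}}+\cdots,\quad
\phi=\mu-\frac{\rho}{(d-2)r^{d-2}}+\cdots,\quad
\psi_k=\frac{\psi_{k+}}{r^{\Delta_k}}+\cdots .
\end{equation}

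We shall work with the proper distance $\ell$, defined by
\begin{equation}\label{ell}
d\ell=\frac{dr}{\sqrt f},\qquad \ell-\ln r\to0\quad(r\to\infty).
\end{equation}
A prime always means $d/d\ell$, and the horizon is at $\ell_h$. Let us introduce
\begin{equation}
\begin{gathered}
U=\sqrt f e^{-\chi/2},\qquad V=r^{d-1}U,\qquad \Phi=\frac\phi U,\qquad E=\frac{\phi'}U,\\
W=(d-1)\ln r,\qquad h=W',\qquad p=\frac d{d-1}.
\end{gathered}
\end{equation}
The equations of motion then read
\begin{align}
&2h'+ph^2+\tfrac12E^2+\sum_k\big(\psi_k'^2+q_k^2\Phi^2\psi_k^2\big)+P=d(d-1),\label{ham}\\
&E'+hE=2\Phi\sum_kq_k^2\psi_k^2,\label{gauss}\\
&(V\psi_k')'=V\big(P_k-q_k^2\Phi^2\big)\psi_k,\label{scalar}\\
&\chi'=-\frac2h\sum_k\big(\psi_k'^2+q_k^2\Phi^2\psi_k^2\big).\label{chi}
\end{align}
The definitions also give
\begin{equation}\label{VPhi}
(V\Phi)'=V(E+h\Phi).
\end{equation}

On a given solution, let $\eta_k$ solve the linear equation
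\begin{equation}\label{eta}
(V\eta_k')'=V\big(P_k-q_k^2\Phi^2\big)\eta_k,\qquad\eta_k(\ell_h)=1,
\end{equation}
and be regular at the horizon. Then $\psi_k=\psi_k(\ell_h)\,\eta_k$. We call the solution \emph{nodeless} if $\eta_k>0$ everywhere for every $k$. For a condensed field this is the usual requirement that $\psi_k$ has no zero. For a field with $\psi_k\equiv0$ it says, by Sturm's theorem, that the field has no negative static mode. This is the criterion used to locate phase boundaries in refs.~\cite{twoband,sd}. In particular, the Reissner-Nordstr\"om brane is nodeless up to the onset of its first instability.

As $\ell\to\infty$, the functions $V'/V$ and $P_k-q_k^2\Phi^2$ approach $d$ and $m_k^2$ exponentially fast. By the standard theorem on integrable perturbations of equations with constant coefficients~\cite{CL},
\begin{equation}\label{etaasym}
\eta_k\sim C_ke^{-\sigma_k\ell},\qquad\frac{\eta_k'}{\eta_k}\to-\sigma_k,\qquad C_k\neq0,\quad\sigma_k\in\{\Delta_k,\,d-\Delta_k\}.
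\end{equation}
On a nodeless solution $\eta_k'/\eta_k$ is therefore bounded.

\subsection{A bound on the gauge potential}

The difference of the $tt$ and $xx$ Einstein equations is
\begin{equation}
2\Big[V\Big(\frac{U'}U-\frac{r'}r\Big)\Big]'=V\Big(E^2+2\Phi^2\sum_kq_k^2\psi_k^2\Big)=(V\Phi E)',
\end{equation}
where the last step uses \eqref{gauss} and \eqref{VPhi}. We integrate from the horizon, where $U'=2\pi T$, and use $U'/U-r'/r=V'/V-ph$. This gives the conserved charge of ref.~\cite{GN} in the form
\begin{equation}\label{noether}
2V'-2pVh-V\Phi E=Ts.
\end{equation}
Evaluating it at infinity with~\eqref{falloff}, one finds the Smarr relation
\begin{equation}\label{smarr}
pM=Ts+\mu\rho .
\end{equation}
Since $V\Phi E=r^{d-1}\phi\phi'/U$ is non-decreasing and starts from zero, $\mu\rho\geq0$, and $\mu=0$ if $\rho=0$.

Multiplying \eqref{noether} by $U^2/V$ gives $2U^2(U'/U-r'/r)=\phi\phi'+Ts\,U^2/V$. Hence, outside the horizon,
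\begin{equation}
\Big(\frac{2U^2-\phi^2}{r^2}\Big)'=\frac2{r^2}\Big(\frac{Ts\,U^2}{V}+\frac{r'}{r}\,\phi^2\Big)>0 .
\end{equation}
Both $U$ and $\phi$ vanish at the horizon, so every static solution satisfies
\begin{equation}\label{bound}
\Phi^2<2 .
\end{equation}
The masses and charges have dropped out of this bound.

\section{The Energy Identity}\label{sec:id}

\subsection{Plane symmetric configurations}

Consider a smooth, possibly time dependent solution of the theory~\eqref{action} with
\begin{equation}
ds^2=g_{ab}(z)dz^adz^b+r(z)^2d\vec x^{\,2},\qquad A=A_a(z)dz^a,\qquad\psi_k=\psi_k(z),
\end{equation}
where $a,b=0,1$. Define $f=g^{ab}\partial_ar\,\partial_br$ and $\mathcal M=(d-1)(r^d-r^{d-2}f)$. By a \emph{configuration} we mean the data on a plane symmetric, nowhere timelike hypersurface that runs from an apparent horizon, where $f=0$ and $r=r_h>0$, to the boundary, with $f>0$ elsewhere. We set $s=4\pi r_h^{d-1}$ and require
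\begin{equation}\label{asym}
\mathcal M\to M,\qquad r^{d-1}E\to\rho,\qquad r^{d/2}\psi_k\to0\qquad(r\to\infty),
\end{equation}
where $E$ is the electric field. Every static solution, with or without nodes, provides a configuration.

Where $f>0$ we choose the orthonormal frame $e_1=\nabla r/\sqrt f$ and $e_0\perp e_1$, so that $E=F_{10}$. The radius $r$ increases along the hypersurface, and we define $\ell$, $W$ and $h$ as before. The tangent vector $d/d\ell$ equals $e_1+\beta e_0$ with $|\beta|\leq1$.

With the normalization $G_{\mu\nu}-\frac12d(d-1)g_{\mu\nu}=\frac12T_{\mu\nu}$, the $ab$ components of the Einstein equations take the well-known form~\cite{Hayward,Folkestad}
\begin{equation}
\partial_a\mathcal M=r^{d-1}\big(T_{ab}-g_{ab}\,g^{ce}T_{ce}\big)\nabla^br .
\end{equation}
Along the hypersurface this gives $d\mathcal M/dr=r^{d-1}(T_{00}+\beta T_{01})$, while the definition of $\mathcal M$ gives $d\mathcal M/dr=r^{d-1}[d(d-1)-2h'-ph^2]$. Here
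\begin{equation}
T_{00}+\beta T_{01}=\tfrac12E^2+P+\sum_k\Big(|D_0\psi_k|^2+|D_1\psi_k|^2+2\beta\,{\rm Re}\big[(D_0\psi_k)^*D_1\psi_k\big]\Big).
\end{equation}
The Maxwell equations give $E'+hE=-(J_0+\beta J_1)$, with $J_a=2\sum_kq_k\,{\rm Im}(\psi_k^*D_a\psi_k)$.

Let us write $\psi_k=y_ke^{i\theta_k}$ with $y_k\geq0$, taking $\theta_k=0$ at zeros of $\psi_k$, and decompose $e^{-i\theta_k}D_a\psi_k=\alpha_{ka}+i\omega_{ka}$ into real and imaginary parts. Then $y_k'=\alpha_{k1}+\beta\alpha_{k0}$ almost everywhere. With $\pi_k=-(\omega_{k0}+\beta\omega_{k1})$, the two equations become
\begin{align}
&2h'+ph^2+\tfrac12E^2+\sum_k\big(y_k'^2+\pi_k^2\big)+P+K=d(d-1),\label{C}\\
&E'+hE=2\sum_kq_ky_k\pi_k,\label{G}
\end{align}
where $K=(1-\beta^2)\sum_k(\alpha_{k0}^2+\omega_{k1}^2)\geq0$. For a static solution $\pi_k=q_k\Phi y_k$ and $K=0$. Below we use only \eqref{asym}, \eqref{C}, \eqref{G} and the sign of $K$.

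\subsection{Continuation behind the horizon}

We shall compare two configurations at equal $\ell$. Their horizons need not lie at the same value of $\ell$, so we extend each configuration to the whole real line. If $\ell_h=-\infty$ there is nothing to do. Otherwise $h(\ell_h)=0$ and $h>0$ for $\ell>\ell_h$, and \eqref{C} implies
\begin{equation}
0<2h(\ell)\leq\int_{\ell_h}^\ell\Big[d(d-1)-\tfrac12E^2-P\Big]d\tilde\ell .
\end{equation}
Dividing by $\ell-\ell_h$ and letting $\ell\to\ell_h$, we obtain
\begin{equation}
K_h\equiv\Big[d(d-1)-\tfrac12E^2-P\Big]_{\ell_h}\geq0 .
\end{equation}
For $\ell<\ell_h$ we hold $r$, $E$ and $y_k$ at their horizon values and set $h=\pi_k=0$, $K=K_h$. This extension is an auxiliary device and is unrelated to the true interior.

Equations \eqref{C} and \eqref{G} now hold almost everywhere on the line, with $K\geq0$ and $r\geq r_h$. Integrating \eqref{C} shows that $y_k'^2$, $\pi_k^2$ and $K$ are integrable near $\ell_h$. Thus $h$, $E$ and $y_k$ are locally absolutely continuous, and we may integrate by parts across $\ell_h$.

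\subsection{Comparison with a nodeless solution}

Fix a nodeless solution and mark its fields by a bar. The symbols $T$, $\mu$ and $\eta_k$ refer to this solution. For an arbitrary configuration we write $\delta h=h-\bar h$, and similarly $\delta E$, $\delta W$ and $\delta n_k$, all at equal $\ell\geq\bar\ell_h$. These differences are not assumed to be small.

First we complete the square in the momenta. By \eqref{gauss} and \eqref{G},
\begin{equation}
\begin{split}
\sum_k\big(\pi_k^2-q_k^2\bar\Phi^2\bar n_k\big)={}&\sum_k\big(\pi_k-q_k\bar\Phi y_k\big)^2-\bar\Phi^2\sum_kq_k^2\,\delta n_k\\
&+\bar\Phi\big(\delta E'+\bar h\,\delta E+\bar E\,\delta h+\delta h\,\delta E\big).
\end{split}
\end{equation}
Next, the convexity of $P$ gives
\begin{equation}
B\equiv P(n)-P(\bar n)-\sum_k\bar P_k\,\delta n_k\geq0 .
\end{equation}
Subtracting \eqref{ham} from \eqref{C}, we find
\begin{equation}\label{diff}
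\begin{split}
0={}&\Big[2\delta h'+(2p\bar h+\bar\Phi\bar E)\delta h\Big]+\Big[\bar\Phi\,\delta E'+(\bar E+\bar h\bar\Phi)\delta E\Big]\\
&+\sum_k\Big[y_k'^2-\bar\psi_k'^2+(\bar P_k-q_k^2\bar\Phi^2)\delta n_k\Big]\\
&+p\,\delta h^2+\bar\Phi\,\delta h\,\delta E+\tfrac12\delta E^2+\sum_k\big(\pi_k-q_k\bar\Phi y_k\big)^2+B+K .
\end{split}
\end{equation}
We multiply by $\bar V$ and treat the three square brackets in turn. Using \eqref{noether}, \eqref{VPhi} and \eqref{eta} respectively,
\begin{align}
\bar V\Big[2\delta h'+(2p\bar h+\bar\Phi\bar E)\delta h\Big]&=\big(2\bar V\delta h-T\bar s\,\delta W\big)',\\
\bar V\Big[\bar\Phi\,\delta E'+(\bar E+\bar h\bar\Phi)\delta E\Big]&=\big(\bar V\bar\Phi\,\delta E\big)',\\
\bar V\Big[y_k'^2-\bar\psi_k'^2+(\bar P_k-q_k^2\bar\Phi^2)\delta n_k\Big]&=\Big(\bar V\frac{\eta_k'}{\eta_k}\delta n_k\Big)'+\bar V\Big(y_k'-\frac{\eta_k'}{\eta_k}y_k\Big)^2.\label{picone}
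\end{align}
The last line also uses $\bar\psi_k\propto\eta_k$. It is the only step of this calculation that needs $\eta_k>0$. Equation \eqref{diff} therefore takes the form $X'+\bar V\mathcal D=0$, with
\begin{equation}
X=2\bar V\delta h-T\bar s\,\delta W+\bar V\bar\Phi\,\delta E+\bar V\sum_k\frac{\eta_k'}{\eta_k}\delta n_k
\end{equation}
and
\begin{equation}\label{D}
\begin{split}
\mathcal D={}&\Big(p-\frac{\bar\Phi^2}2\Big)\delta h^2+\frac12\big(\delta E+\bar\Phi\,\delta h\big)^2\\
&+\sum_k\Big[\Big(y_k'-\frac{\eta_k'}{\eta_k}y_k\Big)^2+\big(\pi_k-q_k\bar\Phi y_k\big)^2\Big]+B+K .
\end{split}
\end{equation}
The bound \eqref{bound} gives $p-\bar\Phi^2/2>1/(d-1)$. Hence every term of $\mathcal D$ is non-negative.

It remains to evaluate $X$ at the two ends. As $\ell\to\infty$, equations \eqref{ell} and \eqref{asym} give
\begin{equation}
re^{-\ell}\to1,\qquad\bar Ve^{-d\ell}\to1,\qquad h=\frac{(d-1)\sqrt f}{r}=d-1-\frac{M+o(1)}{2}\,e^{-d\ell}.
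\end{equation}
Thus $2\bar V\delta h\to-(M-\bar M)$ and $\delta W\to0$. Since $\bar V\bar\Phi=\bar r^{\,d-1}\bar\phi$, we also have $\bar V\bar\Phi\,\delta E\to\mu(\rho-\bar\rho)$. The scalar term tends to zero, because $\eta_k'/\eta_k$ is bounded and $r^d\delta n_k\to0$. At $\bar\ell_h$ the weight $\bar V$ vanishes, and only
\begin{equation}
X(\bar\ell_h)=-T\bar s\Big[\ln\frac s{\bar s}+(d-1)\ln\frac{r(\bar\ell_h)}{r_h}\Big]
\end{equation}
survives. Integrating $X'+\bar V\mathcal D=0$, we arrive at the main result,
\begin{equation}\label{identity}
\boxed{\;M-\bar M-\mu(\rho-\bar\rho)-T\bar s\ln\frac s{\bar s}=(d-1)\,T\bar s\,\ln\frac{r(\bar\ell_h)}{r_h}+\int_{\bar\ell_h}^\infty\bar V\mathcal D\,d\ell\;}
\end{equation}
The integral converges because $X$ has a limit and $\mathcal D\geq0$. Since $r\geq r_h$ everywhere, the right-hand side is non-negative. This proves the inequality~\eqref{main}.

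As a check, take two Schwarzschild branes with $\bar r_h=1$ and $r_h=e^\epsilon>1$. With $u=\ell-\bar\ell_h$ one has $\bar V=\frac12\sinh(du)$ and $\bar h=(d-1)\tanh(du/2)$, while $h$ is the same function shifted by $\epsilon$. The left-hand side of \eqref{identity} is $(d-1)(e^{d\epsilon}-1-d\epsilon)\simeq\frac12(d-1)d^2\epsilon^2$. On the right, the term $p\,\delta h^2$ contributes $\frac14(d-1)d^2\epsilon^2$ at this order. The term $K=d(d-1)$ on the interval $0<u<\epsilon$ supplies the other half.

\subsection{The case of equality}

Suppose that the right-hand side of \eqref{identity} vanishes. Then $\delta h=\delta E=0$, and $\delta W=0$ because it vanishes at infinity. The logarithm gives $r_h=r(\bar\ell_h)=\bar r_h$. So $f$ and $E$ agree with $\bar f$ and $\bar E$ as functions of $r$.

The remaining terms of \eqref{D} give $B=K=0$, $\pi_k=q_k\bar\Phi y_k$ and $y_k\propto\eta_k$. Hence $\delta n_k=t_k\eta_k^2$ with constants $t_k$. By \eqref{asym} and \eqref{etaasym}, $t_k\neq0$ is possible only if $\sigma_k=\Delta_k$. The difference of the two Hamiltonian constraints now reduces to
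\begin{equation}
\sum_kt_k\Big[\eta_k'^2+\big(\bar P_k+q_k^2\bar\Phi^2\big)\eta_k^2\Big]=0 .
\end{equation}
At large $\ell$, a term with $t_k\neq0$ behaves as $t_kC_k^2\,\Delta_k(2\Delta_k-d)\,e^{-2\Delta_k\ell}$, where we used $m_k^2=\Delta_k(\Delta_k-d)$. The coefficient is non-zero and the $\Delta_k$ are distinct, so the slowest such term cannot be cancelled. Therefore all $t_k$ vanish.

Equality in \eqref{main} thus forces $f$, $E$ and every $|\psi_k|$ to be those of the nodeless solution. If the configuration is itself a static solution, $\chi$ then follows from \eqref{chi} and $\phi$ from $\phi'=UE$. The two solutions coincide up to the constant phases of the $\psi_k$, which we do not distinguish.

\section{Competition and Coexistence of Superconducting Orders}\label{sec:comp}

\subsection{Phase transition}

Setting $\rho=\bar\rho$ in \eqref{main}, together with either $s=\bar s$ or $M=\bar M$, we obtain the following statements. They hold for all parameters allowed in section~\ref{sec:pre}.
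\begin{itemize}
\item \emph{A nodeless solution is the global optimum.} It has strictly less energy than any other configuration with the same $s$ and $\rho$. It has strictly more entropy than any other configuration with the same $M$ and $\rho$.

\item \emph{It is unique.} There is at most one nodeless solution for given $(s,\rho)$, and at most one for given $(M,\rho)$. Indeed, each of two such solutions would be strictly better than the other. This includes solutions in which different sets of fields are condensed.

\item \emph{There is no subcritical nodeless hair.} If the Reissner-Nordstr\"om brane with given $(s,\rho)$ is nodeless, no hairy nodeless solution has these values. All configurations with these values then obey the usual charged Penrose inequality
\begin{equation}
M\geq(d-1)r_h^d+\frac{\rho^2}{2(d-2)r_h^{d-2}},
\end{equation}
although they may carry charge outside the horizon and violate the dominant energy condition.

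\item \emph{Coexistence always wins.} A solution in which all $N$ fields condense without zeros is nodeless. It therefore beats the normal phase and every phase with fewer condensates. For $N=2$ this applies to each of the three coexisting phases of refs.~\cite{twoband,review}.

\item \emph{No first order transition connects nodeless phases.} If two different solutions have the same $M$, $s$ and $\rho$, then neither is nodeless. For $N=2$, wherever the energy curves of the two pure phases cross, each phase already has a negative mode of the other order.
\end{itemize}

\subsection{Which orders can coexist}

Let $\mathcal V=0$, and consider a nodeless solution with $\mu\neq0$ in which $\psi_j$ is condensed. Define the positive numbers
\begin{equation}
a=\int V\psi_j'^2\,d\ell,\qquad b=\int V\psi_j^2\,d\ell,\qquad c=\int V\Phi^2\psi_j^2\,d\ell .
\end{equation}
The integration by parts used in \eqref{picone} gives, for every $k$,
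\begin{equation}
a+m_k^2b-q_k^2c=\int V\Big(\psi_j'-\frac{\eta_k'}{\eta_k}\psi_j\Big)^2d\ell .
\end{equation}
This vanishes for $k=j$. For $k\neq j$ it is positive, since $\psi_j$ and $\eta_k$ have different falloffs. Subtracting the two cases,
\begin{equation}
q_k^2-q_j^2<\frac bc\,\big(m_k^2-m_j^2\big)\qquad\text{for all }k\neq j .
\end{equation}
Thus a field can condense only if it is a vertex of the upper left boundary of the convex hull of the points $(m_k^2,q_k^2)$. For two probe scalars this reduces to the observation of Basu et al.~\cite{Basu} that the heavier field needs the larger charge.

\subsection{Time evolution}

Consider a plane symmetric evolution with reflecting boundary conditions, whose slices are configurations. Then $M$ and $\rho$ are conserved. Suppose that a nodeless solution with these values exists. On every slice, \eqref{identity} gives
\begin{equation}
0\leq\int_{\bar\ell_h}^\infty\bar V\mathcal D\,d\ell\leq T\bar s\,\ln\frac{\bar s}{s(t)} .
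\end{equation}
As long as the area of the apparent horizon does not decrease, the deviation from equilibrium, as measured by $\mathcal D$, stays bounded by the initial entropy deficit. This is a fully nonlinear estimate. It supports the relaxation to the hairy brane seen numerically in ref.~\cite{MKT}, but does not prove convergence.

\section{Ensembles at Fixed Temperature}\label{sec:T}

Minimality of the free energy would follow at once if $\bar s\ln(s/\bar s)$ in \eqref{main} could be replaced by the larger quantity $s-\bar s$. We can partly make up the difference by using the scaling symmetry
\begin{equation}\label{scaling}
(M,s,\rho,T,\mu)\to(\lambda^dM,\lambda^{d-1}s,\lambda^{d-1}\rho,\lambda T,\lambda\mu),
\end{equation}
which maps nodeless solutions to nodeless solutions.

\subsection{Canonical ensemble}

Suppose that a nodeless solution has non-positive Helmholtz free energy, $\bar M-T\bar s\leq0$. By \eqref{smarr} this is the condition
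\begin{equation}\label{cond}
(d-1)\,\mu\bar\rho\leq T\bar s .
\end{equation}
Take any configuration with $\rho=\bar\rho$, and define $\lambda$ by $s=\lambda^{d-1}\bar s$. Applying \eqref{main} with the rescaled solution as reference gives
\begin{equation}
M\geq\lambda^d\bar M+(\lambda-\lambda^d)\,\mu\bar\rho .
\end{equation}
We eliminate $\bar M$ with \eqref{smarr}. Since $\lambda^d-d\lambda+d-1\geq0$, we can then use \eqref{cond} to find
\begin{equation}
\begin{split}
(M-Ts)-(\bar M-T\bar s)&\geq\frac{T\bar s}d\Big[(d-1)\lambda^d-d\lambda^{d-1}+1\Big]-\frac{\mu\bar\rho}d\Big[\lambda^d-d\lambda+d-1\Big]\\
&\geq\frac{T\bar s\,\lambda}{d-1}\Big[(d-2)\lambda^{d-1}-(d-1)\lambda^{d-2}+1\Big].
\end{split}
\end{equation}
By the inequality of arithmetic and geometric means, the last bracket is positive unless $\lambda=1$. For $\lambda=1$ we are back in the case of section~\ref{sec:comp}.

So \emph{a nodeless solution obeying \eqref{cond} is the unique global minimum of the Helmholtz free energy at its temperature and charge}. The condition is read off from that one solution, and it allows a finite amount of back reaction. For the Reissner-Nordstr\"om brane in $d=3$ it is $T/|\mu|\geq1/(\sqrt3\,\pi)$.

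\subsection{Grand canonical ensemble}

By uniqueness and \eqref{scaling}, the nodeless solutions form a single family labelled by $x=\rho/s$, with $M=s^pg(x)$. Suppose that the family exists for $x$ in an interval $I\subset[0,\infty)$, and that $T$ and $\mu$ depend continuously on $x$ at $s=1$. There \eqref{main} reads
\begin{equation}
g(x_2)-g(x_1)>\mu(x_1)(x_2-x_1),\qquad x_1\neq x_2 .
\end{equation}
Hence $g$ is strictly convex and $dg/dx=\mu$. In particular, the chemical potential strictly increases with the charge at fixed entropy.

Now assume in addition that $\nu=\mu/T$ is strictly increasing on $I$. By \eqref{smarr}, $d\ln g/dx=p\nu/(1+\nu x)$. Pick a member of the family, with values $\bar x$ and $\bar\nu$. Then
\begin{equation}
\frac d{dx}\ln\frac{g(x)}{(1+\bar\nu x)^p}=\frac{p\,(\nu-\bar\nu)}{(1+\nu x)(1+\bar\nu x)}
\end{equation}
has the sign of $x-\bar x$, so $g(x)/(1+\bar\nu x)^p$ has its only minimum at $\bar x$. Let $T$ and $\mu$ again denote the values for the chosen member. Any configuration with $\rho/s\in I$ then satisfies
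\begin{equation}
M\geq s^pg(\rho/s)\geq\bar M\xi^p\geq\bar M\big[1+p(\xi-1)\big],\qquad\xi=\frac{Ts+\mu\rho}{T\bar s+\mu\bar\rho}.
\end{equation}
Using \eqref{smarr} once more, this is
\begin{equation}
M-Ts-\mu\rho\geq\bar M-T\bar s-\mu\bar\rho ,
\end{equation}
with equality only for the chosen solution.

So \emph{if $\mu/T$ is strictly increasing along the nodeless family, each member minimizes the grand potential among all configurations with $\rho/s\in I$}. No comparison with other branches is needed. A first order transition within the family at fixed $T$ and $\mu$ requires $\mu/T$ to stop increasing somewhere. We have not been able to prove that this never happens.

\subsection{The probe limit}

On a frozen metric no extra hypothesis is needed. Let
\begin{equation}
H=\int V\Big[\tfrac12E^2+\sum_k\big(y_k'^2+\pi_k^2\big)+P+K\Big]d\ell
\end{equation}
be the matter energy on a static slice. The steps leading to \eqref{identity}, with $\delta h=0$, give
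\begin{equation}
(H-\mu\rho)-(\bar H-\mu\bar\rho)=\int V\mathcal D\,d\ell\geq0 .
\end{equation}
This is the homogeneous, multi-field version of the identity of ref.~\cite{Yu}. The radial equations of the s-wave + BHRY d-wave model~\cite{sd} are those of two scalars, after the tensor amplitude is rescaled by $\sqrt2$. Within that ansatz, the nodeless s+d phase therefore has the lowest grand potential whenever it exists, as reported numerically in refs.~\cite{sd,review}.

\section{Conclusion and Discussion}\label{sec:end}

We have shown that the absence of nodes, a condition on $N$ linear equations on a single background, guarantees that a fully back-reacted holographic superconductor is the global energy minimum among plane symmetric configurations of the same entropy and charge. The same identity gives uniqueness, the dominance of coexisting phases and the absence of first order transitions between nodeless phases in the microcanonical ensemble. It also proves the bound proposed in ref.~\cite{EH} for these models, under planar symmetry and at every energy and charge for which a nodeless solution exists, and it identifies the black hole that saturates the bound.

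Several questions are left open. First, we have not proved that a nodeless solution exists for each value of $\rho/s$. Hairy branes are known numerically~\cite{HHH2,twoband}, and their spherical analogues have been constructed rigorously near the onset of the instability~\cite{Zheng}. Second, our results at fixed temperature with back reaction are conditional on \eqref{cond} or on the monotonicity of $\mu/T$. Third, unlike the probe identity of ref.~\cite{Yu}, ours does not cover competitors that break translations or rotations. Finally, the proof does not treat the alternative quantization, the AdS soliton, or back-reacted vector and tensor orders. Since the phase diagrams of the p-wave models are much richer~\cite{review}, it would be interesting to see which term of \eqref{D} loses its sign there.

\end{document}
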